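\documentclass[11pt,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\rev#1{\widehat{#1}}
\def\occ{\mathrm{occ}}
\def\val{\mathrm{val}}
\def\best{\mathrm{best}}
\def\op#1{\mathsf{#1}}

\begin{document}
\title{Online Rightmost Lempel-Ziv Parsing\\ in Compact Space for All Alphabet Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Online Rightmost Lempel-Ziv Parsing}
\institute{}
\maketitle

\begin{abstract}
In the rightmost Lempel-Ziv parsing every phrase points to its nearest earlier
occurrence. For a string of length $n$ over $\sigma$ letters, Belazzougui and
Puglisi compute this parsing offline in $O(n(1+\log\sigma/\sqrt{\log n}))$
randomized time and $O(n\log\sigma)$ bits. They asked whether their time bounds
can be reached online, and whether linear time is possible for every alphabet.
We answer the first question positively for all $\sigma\le n$, with no loss in
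space. Our online algorithm uses $O(n\log\sigma)$ bits and expected time
\[
O\Bigl(n\Bigl(1+\frac{\log\sigma}{\sqrt{\log n}+\log(n/z)}\Bigr)\Bigr),
\]
where $z$ is the number of phrases. This is linear whenever
$z\le n/\sigma^{\epsilon}$, so on compressible strings it also improves the
offline bound. The best published online algorithm needs
$O(n(\log\sigma+\log n/\log\log n))$ time and $O(n\log n)$ bits.
On the second question we give evidence for a negative answer. Linear-time
rightmost parsing would let us answer $m/2^{\sqrt{\log m}}$ planar range
emptiness queries on $m$ points in $O(m\log^{1/4}m)$ total time, far below the
known $O(m\sqrt{\log m})$.
\end{abstract}

\section{Introduction}

Lempel-Ziv compression (LZ77)~\cite{ZL77} replaces repeated pieces of a text by
pointers to earlier copies. Many general-purpose compressors are built on it, as
are algorithms for finding repetitions and indexes for repetitive collections.

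The text is cut from left to right into $z$ \emph{phrases}. Each is either a
letter not seen before, or the longest prefix of the remaining text that also
starts at an earlier position. Such an earlier position is a \emph{source} of
the phrase. For instance, $abcabdabe$ is cut as $a|b|c|ab|d|ab|e$, and the phrase
at position~7 has sources 1 and~4. The \emph{rightmost} parsing always picks the
largest source. Short distances are cheaper to encode, and this choice can reduce
the compressed size asymptotically~\cite{FNV13}.

Belazzougui and Puglisi~\cite{BP16} compute the rightmost parsing in
$O(n(1+\log\sigma/\sqrt{\log n}))$ randomized time and in \emph{compact} space,
that is, $O(n\log\sigma)$ bits. Their algorithm needs the whole text before it
can start. They left open whether such time bounds, or any bound in $o(n\log n)$,
are possible online, and whether the dependence on $\sigma$ can be removed.

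\paragraph{Main results.}
\begin{enumerate}
\item We compute the rightmost parsing \emph{online} within both the time and the
space bound of~\cite{BP16}, for every $\sigma\le n$ (Theorem~\ref{thm:main}).
Each phrase is reported as soon as the letter following it has been read.
Randomization affects only the running time.

\item The algorithm adapts to the compressibility of its input. Its expected time is
\[
O\Bigl(n\Bigl(1+\frac{\log\sigma}{\sqrt{\log n}+\log(n/z)}\Bigr)\Bigr).
\]
This is asymptotically smaller than the offline bound of~\cite{BP16} when
$\log\sigma$ and $\log(n/z)$ are both $\omega(\sqrt{\log n})$. It is $O(n)$ if
$z\le n/\sigma^\epsilon$ for a constant $\epsilon>0$.

\item We reduce offline orthogonal range emptiness, with $m$ points and
$m/2^{\sqrt{\log m}}$ queries, to rightmost parsing (Theorem~\ref{thm:hard}).
A linear-time parser would solve the planar problem in $O(m\log^{1/4}m)$ time.
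A parser running in $O(n\log^{1/2-\epsilon}n)$ time would solve the
three-dimensional problem in $O(m\log^{1-\epsilon}m)$ time.
\end{enumerate}
We do not settle the linear-time question. For $\sigma=n^{\Omega(1)}$ our worst
case remains $O(n\sqrt{\log n})$, and the third result is only conditional
evidence that the exponent $1/2$ is right.

\paragraph{Roadmap.}
Section~\ref{sec:tools} collects the known results that we use, and
Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:list} develops
a data structure for ordered lists and involves no strings.
Section~\ref{sec:online} applies it to parse online in $O(n)$ words.
Section~\ref{sec:compact} reduces the space and completes the main theorem.
The reductions are in Section~\ref{sec:hard}, and Section~\ref{sec:open} lists
open problems.

\section{Tools}
\label{sec:tools}

We work on a word RAM with $\Theta(\log n)$-bit words. Logarithms are binary, and
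$n$ is larger than a suitable constant. Throughout, $k=\lceil\sqrt{\log n}\,\rceil$.

\paragraph{Strings.}
The input is $\X[1..n]$ over $[0..\sigma-1]$, where $2\le\sigma\le n$. Its last
letter occurs nowhere else. We assume that $\sigma$ is given, and until
Section~\ref{sec:together} that $n$ is given too. The reverse of $P$ is
$\rev P$, and $\occ(P)$ is the number of occurrences of $P$ in $\X$. A
\emph{packed} string stores $\Theta(\log_\sigma n)$ letters per word. We use the
periodicity lemma in the following form: if $p$ is the smallest period of $P$ and
$d\le|P|/2$ is a period of $P$, then $p$ divides $d$.

\paragraph{LZ77.}
A phrase that has a source is a \emph{copy phrase}, and any other is a
\emph{literal}. A source occurrence may overlap its phrase. An algorithm is
\emph{online} if it reports each phrase $\X[i..j]$, with its source, before
reading $\X[j+2]$. It is classical that $z=O(n/\log_\sigma n)$~\cite{LZ76}. The
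next observation is due to Ferragina, Nitto and Venturini~\cite{FNV13}.

\begin{lemma}\label{lem:count}
The sum of $\occ(P)$ over all copy phrases $P$ of length at most $\Lambda$,
counted with multiplicity, is at most $n\sigma\Lambda$.
\end{lemma}
\begin{proof}
If a copy phrase $P$ is followed by the letter $c$, then this is the leftmost
occurrence of $Pc$. So each string is a copy phrase at most $\sigma$ times. At
most $\Lambda$ nonempty strings of length at most $\Lambda$ end at any one position.
\qed
\end{proof}

\paragraph{Ordered lists.}
A list can be maintained in linear space with $O(1)$ time per insertion and per
comparison of the positions of two elements~\cite{DS87}. A list that grows to at
most $K$ elements can be kept in order in an array of $2K$ cells, using
$O(K\log^2K)$ time and element moves in total~\cite{IKR81}. The latter is called
\emph{list labelling}.

The \emph{bracket list} of a rooted tree has an opening and a closing bracket for
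each node, which enclose the brackets of its proper descendants. Adding a leaf or
subdividing an edge inserts two brackets and preserves the order of the others.

\paragraph{Suffix automata.}
We need these properties of the suffix automaton of a string $\Y$~\cite{B85}.
Reading a substring $P$ of $\Y$ from the initial state leads to the \emph{state
of $P$}. This state has a transition on $c$ exactly when $Pc$ occurs in $\Y$. The
suffix links form a tree on the states, and $P$ ends at position $e$ exactly when
the state of $\Y[1..e]$ is in the subtree of the state of $P$. Distinct prefixes
have distinct states, and every other state has at least two children.

Appending a letter subdivides at most one edge of the tree and adds one leaf. In
a subdivision, the strings of the lower state up to a known length move to the
new state, and prefixes of $\Y$ never move. With transitions in a hash table, the
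automaton takes $O(|\Y|)$ words and $O(|\Y|)$ expected time to build online.

\paragraph{Range maxima.}
Applying the logarithmic method~\cite{BS80} to a static two-dimensional range
tree with subtree maxima gives the following.

\begin{lemma}\label{lem:2d}
A set of $m\le n$ weighted points can be maintained under insertions in
$O(m\log n)$ words. An insertion, or a query for the largest weight in a
rectangle, takes $O(\log^3n)$ amortized time. Coordinates are accessed only
through comparisons.
\end{lemma}

\paragraph{Static indexes.}
In the next two lemmas $\sigma\le n^{1/10}$, and $S$ is a packed string with
$n/\log n\le|S|\le n$.

\begin{lemma}[\cite{BCKM20,BN14,KK23,KK24}]\label{lem:static}
In $O(|S|)$ expected time and $O(|S|\log\sigma)$ bits we can build an index of
$S$ with the following operations.
\begin{enumerate}
\item[(a)] Given a packed $\rev P$, decide whether $P$ occurs in $S$. If it does,
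return its rightmost occurrence and a \emph{handle} for $P$. This takes
$O(|P|/\log_\sigma n+\log^{1/4}n)$ time.
\item[(b)] Given a handle for $P$ and a letter $c$, decide whether $Pc$ occurs in
$S$. If it does, return a handle for $Pc$. This takes $O(1)$ time.
\end{enumerate}
\end{lemma}
This combines three published indexes, each built on $\rev S$ followed by an end
marker. The handle is the suffix array interval of $\rev P$. Kempa and Kociumaka
compute this interval~\cite{KK23} and the leftmost occurrence of
$\rev P$~\cite{KK24} within the time in~(a). Operation~(b) is a backward search
step, or Weiner link. It takes constant time with the structure of~\cite{BN14},
whose construction within the stated bounds is given in~\cite{BCKM20}.

\begin{lemma}[\cite{KRRW24}]\label{lem:ipm}
In $O(n/\log_\sigma n)$ time and words we can preprocess $S$ for the following
$O(1)$-time query. Given fragments $x,y$ of $S$ with $|y|<2|x|$, return the
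occurrences of $x$ in $y$ as an arithmetic progression.
\end{lemma}

\section{Related Work}
\label{sec:related}

Offline, Ferragina et al.~\cite{FNV13} compute the rightmost parsing in
$O(n(1+\log\sigma/\log\log n))$ time and $O(n)$ words. Belazzougui and
Puglisi~\cite{BP16} improve both bounds. Ellert, Fischer and
Pedersen~\cite{EFP23} reach linear time for the greedy LZ-End parsing and for
several restricted classes of LZ77 phrases. When any source is acceptable, Kempa
and Kociumaka~\cite{KK24} parse a packed text in $O(n\log\sigma/\sqrt{\log n})$
time. They also show that this task is at least as hard as dictionary matching on
packed binary strings~\cite{KK25}. That barrier lies below linear time, so it
does not bear on whether rightmost parsing is possible in $O(n)$ time.

Online, rightmost sources can be found in $O(n\log n)$ time and $O(n)$
words~\cite{ALU02,L14,S26}. The best published bound that we know is
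$O(n(\log\sigma+\log n/\log\log n))$ time, again in $O(n)$ words, by Sumiyoshi,
Mieno and Inenaga~\cite{SMI24}. The compact online algorithms of~\cite{PP15,Y14}
take $O(n\log n)$ time and do not guarantee rightmost sources.

We build on several earlier ideas. Sumiyoshi et al.~\cite{SMI24} use range
queries over the bracket list of a suffix tree. The use of Lemma~\ref{lem:count}
to pay for wide ranges comes from~\cite{FNV13}, and sampling the text for long
phrases comes from~\cite{BP16}. Chan and P\u{a}tra\c{s}cu~\cite{CP10} partition
packed sequences by table lookup. Wilkinson~\cite{W14} and Chan and
Tsakalidis~\cite{CT17} pack buffer trees~\cite{A03} into words, and obtain update
times as low as $O(\log^{1/2+\epsilon}n)$ for dynamic range searching. Munro,
Nekrich and Vitter~\cite{MNV15} combine a small uncompressed dynamic index with
static compressed ones.

To match the offline bound we need more than these range searching structures
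provide. The coordinates are positions in a changing list, an update may cost only
$O(1+\log\sigma/\sqrt{\log n})$, and a query may cost only $O(\sqrt{\log n})$ on
average. The next section achieves this.

\section{Recency Queries on a Growing List}
\label{sec:list}

We want to maintain a list whose elements carry integer \emph{stamps}, under
three operations:
\begin{itemize}
\item $\op{insert}(x)$ adds an element with stamp $0$ immediately after $x$;
\item $\op{touch}(x,t)$ gives $x$ the stamp $t$, which exceeds all earlier stamps;
\item $\op{latest}(x,y)$ returns the largest stamp from $x$ to $y$ inclusive.
\end{itemize}
We first solve the problem for a short array.

\subsection{Short arrays}

Let $V$ be an array of $2^{k+3}$ cells, initially zero. The operation
$\op{set}(c,t)$ assigns $V[c]=t$. The operation $\op{touch}(c,t)$ does the same
under the promise that $t\ge\max V$. A query asks for the maximum of a range.

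We store $V$ explicitly and put a complete binary tree over it. Each node $u$
holds an index $\best(u)$ from its range. Each internal node also has a packed
first-in-first-out queue of indices. Between operations a queue has fewer than
$b=\lfloor\log n/(2k+6)\rfloor=\Theta(k)$ entries.

To \emph{push} $u$, remove the $b$ oldest entries of its queue, or all of them if
there are fewer. Deliver each, in order, to the child whose range contains it.
A child that receives entries sets its $\best$ to the last of them. It appends
the entries to its queue, or drops them if it is a leaf. Any child that now has
at least $b$ entries is pushed in turn. Since $b$ indices occupy at most
$\frac12\log n$ bits, a shared table with $\sqrt n\log^{O(1)}n$ entries splits
them in constant time. Thus one push costs $O(1)$. To \emph{clear} a leaf, push
its proper ancestors from the root downwards, which empties their queues.

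The operations are implemented as follows.
\begin{itemize}
\item A touch writes $V[c]$, sets $\best$ of the root to $c$, and appends $c$ to
the root's queue. The root is pushed if it now has $b$ entries.
\item A set clears $c$ and then writes $V[c]$. It recomputes $\best$ bottom-up
along the path from $c$, by comparing the values at the two children's indices.
\item A query clears both ends of its range. It returns the largest
$V[\best(u)]$ over the $O(k)$ maximal nodes $u$ whose ranges lie inside it.
\end{itemize}

An entry is \emph{pending} for $u$ if it is in the range of $u$ and sits in the
queue of a proper ancestor of $u$. We claim that whenever nothing is pending for
$u$, the value $V[\best(u)]$ is the maximum of its range.

A touch updates the root directly and creates a pending entry for the other nodes
on its path. A set recomputes each affected node from children for which nothing
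is pending. It remains to consider the moment when $u$ receives its last pending
entry $c$. Queues preserve order, so $c$ comes from the latest touch in the range
of $u$. No set has changed that range since, because it would first have
delivered $c$. Hence $V[c]$ is the maximum, which proves the claim. Nothing is
pending for the nodes read by a query, so queries are correct.

Each entry descends $k+3$ levels. The number of pushes that move $b$ entries is
therefore $O(k/b)=O(1)$ per touch. Each set or query causes $O(k)$ other pushes.
This proves the following.

\begin{lemma}\label{lem:array}
Given a shared table built in $O(n^{2/3})$ time, an array of $2^{k+3}$ cells can
be initialized in $O(2^k)$ time and maintained in $O(2^k)$ words. A touch takes
$O(1)$ amortized time. A set or a range maximum query takes $O(k)$ amortized time.
\end{lemma}

\subsection{Lists}

The list structure has two integer parameters, a width $B\le n^{O(1)}$ and an
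exponent $g$ with $k\le g\le\frac12\log n$. Put
\[
\tau_g=k\ \text{ if }g=k,\qquad\qquad \tau_g=2^g\ \text{ if }g>k .
\]
The list starts with one element and grows to $M=O(n)$ elements.

\paragraph{Blocks.}
We keep the lowest levels of a weight-balanced B-tree~\cite{AV03}. Let $m_i=k^i$
for $0\le i\le3$ and $m_i=2^gm_{i-1}$ for $i>3$. Let $h\ge3$ be minimal with
$m_h\ge B$. Then $h=O(1+\log B/g)$, and in particular $h=O(k)$.

The blocks of level $0$ are the elements. For $1\le i\le h$, the blocks of level
$i$ partition the list into intervals. Each is a union of blocks of level $i-1$,
its \emph{children}. Initially each level has one block. A block $v$ stores its
parent, children, neighbours and size, and its largest stamp $\val(v)$.

After an insertion we go up from level 1 and split each block of level $i$ whose
size has reached $2m_i$. We cut at the boundary between children that is nearest
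the middle. Both halves have size within $m_{i-1}\le m_i/2$ of $m_i$. So a block
of level $i$ has at least $m_i/2$ elements, unless it is alone on its level.
Consequently it has at most $4m_i/m_{i-1}$ children, and level $i$ sees
$O(M/m_i)$ splits. If we spend $O(m_i)$ time per split, the total is $O(hM)$.

\paragraph{Sibling queries.}
A \emph{sibling query} asks for the largest $\val$ in an interval of the children
of one block. If that block has level at most 3, or if $g>k$, we scan the interval.

Otherwise the block has at most $2^{k+2}$ children. We place them by list
labelling in an array of Lemma~\ref{lem:array}, with $0$ in the empty cells.
Moving a child costs two sets, and splitting a child costs one set and one
insertion. When the block itself splits, both halves get new arrays. Over the
life of a block this work totals $O(2^kk^3)$. That is $O(m_i)$, and we charge it
to the split that created the block, or to initialization. Touching a list element
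updates $\val$ and makes at most one array touch on each level.

In all cases a sibling query takes $O(\tau_g)$ amortized time. One such query per
level would be too slow, and the next device avoids that.

\paragraph{Pivots.}
For a block $v$ below level $h$, let $R(v)$ be the largest $\val$ among its right
siblings, or $0$ if there are none. Call $v$ \emph{exposed} if $\val(v)>R(v)$.
The \emph{pivot} of an exposed $v$ is its rightmost element with stamp greater
than $R(v)$. Every block records whether it is exposed and, if so, its pivot. It
also keeps its exposed children in a linked list, ordered from left to right.

Inserting an element with stamp $0$ changes none of this. Suppose that $x$ is
touched, and let $v$ be a block below level $h$ that contains $x$. The right
siblings of $v$ and the value $R(v)$ are unaffected. The left siblings cease to
be exposed. We remove them from the front of the parent's list, recognizing them
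by comparing their pivots with $x$. If $v$ was exposed, its pivot becomes the
rightmost of $x$ and the old pivot. Otherwise $v$ goes to the front of the list
with pivot $x$. Each removal is charged to an earlier addition, so a touch takes
$O(h)$ amortized time.

Now suppose that a block $v$ of level $i$ splits. If it has a parent, the value
of $R$ is unchanged for its former siblings. If $v$ was not exposed, neither half
is. If it was, then $R(v)$ is the $\val$ of the next exposed sibling, or $0$ if
there is none, and a scan of $v$ gives the status and pivots of the halves. In
every case, a right-to-left scan of each half recomputes the exposed list and the
pivots of its children. Deeper blocks keep their siblings and need no change.
The time is $O(m_i)$.

We maintain the mirror image of this information as well.

\paragraph{Queries.}
Given a block $u$ and an element $x$ of it, we find the largest stamp from $x$ to
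the end of $u$ as follows. First list the ancestors of $x$. If $u$ has level $0$,
return its stamp. Otherwise let $v$ be the child of $u$ that contains $x$.
\begin{itemize}
\item If $v$ is exposed and its pivot does not precede $x$, then the part of $v$
from $x$ onwards has a stamp greater than $R(v)$. Continue with $v$ in place of $u$.
\item Otherwise all stamps in that part are at most $R(v)$. The answer is $R(v)$,
which one sibling query provides.
\end{itemize}
This takes $O(h)$ time and at most one sibling query. The largest stamp from the
start of a block to a given element is found symmetrically.

For $\op{latest}(x,y)$ with $x\ne y$, consider the highest level on which $x$ and
$y$ lie in different blocks $v$ and $v'$. The parts of the range inside $v$ and
$v'$ are handled as above. If the level is below $h$, one sibling query covers the
blocks between them. On level $h$ we scan those blocks, each of which contains at
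least $B/2$ elements of the range. We have shown the following.

\begin{theorem}\label{thm:list}
After $O(n^{2/3})$ time for initialization, a list of $M=O(n)$ elements can be
maintained deterministically in $O(M+n^{2/3})$ words with these amortized costs.
The operations $\op{insert}$ and $\op{touch}$ take $O(1+\log B/g)$ time. The
operation $\op{latest}$ takes $O(\tau_g+s/B)$ time on a range of $s$ elements.
\end{theorem}

\section{Online Rightmost Parsing}
\label{sec:online}

We now index a string $\Y$ that grows by appending letters. For a nonempty suffix
$P$ of $\Y$, let $\op{prev}(P)$ be the largest $e<|\Y|$ at which an occurrence of
$P$ ends, or $0$ if there is none. Fix
\[
\rho=\lceil\log^3n\rceil,\qquad \Lambda=\rho^2,\qquad B=\sigma\Lambda .
\]
Since $\log\Lambda=O(k)$, we have $1+\log B/g=O(1+\log\sigma/g)$.

\subsection{Short phrases}

We maintain the suffix automaton of $\Y$, and keep the bracket list of its tree
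in the structure of Theorem~\ref{thm:list}. Let $o_e$ be the opening bracket of
the state of $\Y[1..e]$. On appending letter number $e+1\ge2$, we insert the at
most four new brackets and call $\op{touch}(o_e,e)$.

To find $\op{prev}(P)$, read $P$ in the automaton and call $\op{latest}$ on the
two brackets of the state reached. If $\Y$ is a substring of $\X$, the subtree of
that state contains at most $\occ(P)$ states of prefixes. Its other states are
branching, so the range has at most $4\occ(P)$ brackets. The time is therefore
$O(|P|+\tau_g+\occ(P)/B)$. We use this method when $|P|\le\Lambda$.

\subsection{Long phrases}

Whenever $|\Y|$ reaches $p+\rho+1$ for a positive multiple $p$ of $\rho$, we
insert $\Y[p+1..p+\rho]$ into an uncompacted trie. The trie has hashed edges and
its own bracket list. Let $o'_p$ be the opening bracket of the node reached. We
insert the point $(o_p,o'_p)$, with weight $p$, into the structure of
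Lemma~\ref{lem:2d}. Coordinates are compared in constant time by their positions
in the two lists, and the outcome of a comparison never changes. All this adds
$O(1)$ expected amortized time and $O(1)$ words per letter.

Let $|P|>\Lambda$. We read $P$ in the automaton and keep the last $\rho+1$ states
visited. Each end position $e$ with $|\Y|-\rho<e<|\Y|$ is tested directly, by
comparing $o_e$ with the brackets of the state of $P$.

Every smaller end position has the form $p+d$, where $1\le d\le\rho$ and the point
for $p$ has been inserted. Moreover, $P$ ends at $p+d$ exactly when
\begin{enumerate}
\item $P[1..|P|-d]$ ends at $p$, and
\item the last $d$ letters of $P$ form a prefix of $\Y[p+1..p+\rho]$.
\end{enumerate}
The first condition confines $o_p$ to the bracket range of the state of
$P[1..|P|-d]$. The second confines $o'_p$ to the bracket range of a trie node,
which we find, or show to be absent, in $O(d)$ time. So for each $d$, one
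rectangle query gives the largest suitable $p$, and $p+d<|\Y|$. The largest end
position found is $\op{prev}(P)$. The time is
$O(|P|+\rho^2+\rho\log^3n)=O(|P|)$.

\begin{lemma}\label{lem:window}
A growing substring $\Y$ of $\X$ can be indexed in $O(|\Y|+n^{2/3})$ words, after
$O(n^{2/3})$ time for initialization, with these expected amortized costs.
Appending a letter takes $O(1+\log\sigma/g)$ time. The query $\op{prev}(P)$ takes
$O(|P|+\tau_g+\occ(P)/(\sigma\Lambda))$ time if $|P|\le\Lambda$, and $O(|P|)$ time
otherwise.
\end{lemma}

\subsection{The parsing loop}
\label{sec:loop}

Suppose that $\Y=\X[1..j]$, and that $P=\X[i..j]$ is the possibly empty part of the
current phrase read so far. We keep the state of $P$. When $c=\X[j+1]$ arrives,
$Pc$ has an occurrence starting before $i$ exactly when it occurs in $\X[1..j]$.
One transition tests this.

If the test succeeds, we extend $P$. If it fails and $P$ is empty, we report the
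literal $c$. If it fails and $P$ is nonempty, we report $P$ with source
$\op{prev}(P)-|P|+1$, and repeat the test with $P$ empty. Finally we append $c$ to
$\Y$, and update the state of $P$ if a subdivision has moved it.

The phrase lengths sum to $n$. By Lemma~\ref{lem:count}, the terms
$\occ(P)/(\sigma\Lambda)$ sum to at most $n$. So this online algorithm uses $O(n)$
words and expected time
\begin{equation}\label{eq:time}
O\bigl(n(1+\log\sigma/g)+z\tau_g\bigr).
\end{equation}

\section{Online Parsing in Compact Space}
\label{sec:compact}

If $\sigma>n^{1/10}$, then $O(n)$ words are $O(n\log\sigma)$ bits already. So let
$\sigma\le n^{1/10}$, and put
\[
r=\log_\sigma n,\qquad W=\lceil n/r\rceil,\qquad \phi=\lceil r^{1/4}\rceil\ge2 .
\]
Our budget is $O(W)$ words, and $W\ge n/\log n$. We store the letters read so far
in packed form, both forwards and reversed. We will implement the loop of
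Section~\ref{sec:loop} within this budget and within the time~\eqref{eq:time}.

\subsection{A window and a few static indexes}

Cut $\X$ into \emph{segments} of length $W$. Suppose that $\X[1..j]$ has been
appended, where $aW<j\le(a+1)W$. The \emph{window} runs from the start of segment
$a$ to position $j$, or from position 1 if $a=0$. Only the window is indexed by
Lemma~\ref{lem:window}. Just before a letter $\X[aW+1]$ is appended, we rebuild
this index on segment $a$ alone. The window has at most $2W$ letters, and each
letter enters at most two windows.

Segments $1,\dots,a$ are divided into groups according to the digits of $a$ in
base $\phi$. Thus the number of segments in a group is a power of $\phi$, and
larger groups come first. Since $a\le\phi^4$, there are at most five sizes and
$O(\phi)$ groups. We index each group by Lemma~\ref{lem:static}, together with the
segment before it if there is one.

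Incrementing $a$ creates one new group and discards the groups inside it. Each
segment joins at most one group of each size, so all constructions take $O(n)$
expected time. The strings indexed at any one time have total length at most
$2n$, so the space is $O(n\log\sigma)$ bits.

Call the window and the indexed strings \emph{parts}, and order them from newest to
oldest. Their right ends decrease in this order, and all static parts lie in
$\X[1..j-1]$. Because of the overlaps, every fragment of $\X[1..j]$ of length at
most $W$ lies within a single part. We use the parts as long as $|P|<W$.

\paragraph{Extending the phrase.}
We keep an \emph{active} part, together with the state or handle of $P$ in it. The
invariant is that no part before the active one contains an occurrence of $P$
starting before $i$. At the start of a phrase the window is active. After a
rebuild we make it active again, and find the state of $P$, which is a suffix of
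the window, in $O(|P|)$ time.

To test $Pc$, we try a transition or operation~(b) in the active part. If that
fails, we apply operation~(a) to the following parts in turn. The first that
contains $Pc$ becomes active. By the invariant the preceding parts cannot contain
$Pc$. So if none is found, $Pc$ does not occur in $\X[1..j]$.

\paragraph{Finding the source.}
We call $\op{prev}(P)$ in the window. If it returns $0$, we apply operation~(a) to
the static parts in order, until one contains $P$.

To see that this is correct, let $A$ be the first part with an occurrence of $P$
starting before $i$. The rightmost such occurrence in $\X$ lies in $A$ or in an
older part, so it ends no later than $A$ does. It also starts no earlier than the
occurrence in $A$. Hence it lies in $A$, and it is the one we return.

\paragraph{Cost.}
Only $O(1)$ rebuilds happen while a given phrase is shorter than $W$. So a phrase
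$P$ causes $O(\phi)$ calls to operation~(a). Together they take
$O(\phi(|P|/r+\log^{1/4}n))=O(|P|+k)$ time, which is within~\eqref{eq:time}.

\subsection{Very long phrases}

Once $|P|$ reaches $W$, we keep updating the parts but stop consulting them until
the phrase ends. Let $Q=\X[i..i+W-1]$. We compute its smallest period $p$ from its
border array, in $O(W)$ time and words.

Cut $[1..i-1]$ into $O(r)$ intervals of length at most $W/2$. The first occurrence
of $Q$ that starts in each interval, if there is one, is a \emph{candidate}. By
applying Lemma~\ref{lem:ipm} to the text read so far, with one query per interval,
we find all candidates in $O(W)$ time and words.

\begin{lemma}\label{lem:cand}
Let $Q$ be a string of length at least $W$ with smallest period $p$, and define
its candidates as above. Let $P'$ have $Q$ as a prefix, and suppose that $p>W/2$
or that $P'$ has period $p$. If $P'$ has an occurrence starting before $i$, then
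its leftmost occurrence starts at a candidate.
\end{lemma}
\begin{proof}
Suppose that the leftmost occurrence starts at a position $t<i$ that is not a
candidate. Then $Q$ occurs at $t$ and at $t-d$ for some $0<d\le W/2$. So $d$ is a
period of $Q$ and hence a multiple of $p$. In particular $p\le W/2$, so $P'$ has
period $p$. The occurrences of $Q$ at $t-d$ and of $P'$ at $t$ overlap in
$|Q|-d\ge p$ letters, so their union has period $p$. Thus $P'$ also occurs at
$t-d$, a contradiction.
\qed
\end{proof}

The lemma applies to $P'=Pc$ unless $p\le W/2$ and we read a letter
$c=\X[j+1]\ne\X[j+1-p]$. The first time this happens, we replace $Q$ by $Pc$ and
recompute the candidates before making the test. The new $Q$ has no period
$d\le W/2$. Indeed, such a $d$ would be a period of the old $Q$ and so a multiple
of $p$, which gives $c=\X[j+1-d]=\X[j+1-p]$. The lemma therefore applies for the
rest of the phrase.

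So $Pc$ has an earlier occurrence exactly when it occurs at a candidate. We keep
the first candidate that has not been refuted, and compare one letter for each new
$c$. On a mismatch we compare all of $Pc$ with the next candidates, a word at a
time, until one matches or none is left. Each of the $O(r)$ candidates is compared
in full at most once, in $O(|P|/r)$ time.

When the phrase ends, we apply Lemma~\ref{lem:ipm} once more to find the last
occurrence of $P$ starting in each interval. The largest of these is the rightmost
source. The whole phrase costs $O(W+|P|)=O(|P|)$ time.

\subsection{Choosing the parameter}
\label{sec:together}

For every $\sigma$ and every admissible $g$, we now have an online algorithm that
uses $O(n\log\sigma)$ bits and the time~\eqref{eq:time}. If it is stopped early,
$z$ may be replaced in~\eqref{eq:time} by the number of phrases started. For $g=k$
the time is $O(n(1+\log\sigma/k))$, because $z=O(n\log\sigma/\log n)$.

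To adapt to $z$, start with
\[
g_0=\max\bigl\{k,\ \lfloor\min\{\log\sigma,\tfrac12\log n\}\rfloor\bigr\}.
\]
Whenever $g>k$ and the number of phrases exceeds $n/2^g$, replace $g$ by
$\max\{k,\lfloor g/2\rfloor\}$. Then discard the data structures and process the
stored prefix again, without output.

A run with $g>k$ has $g\le\log\sigma$ and $O(n/2^g)$ phrases, so it costs
$O(n\log\sigma/g)$. These costs grow geometrically. If $g^*$ is the final value,
the total is therefore $O(n(1+\log\sigma/g^*))$. If $g^*=g_0$, this is $O(n)$.
Otherwise the previous value $g\le2g^*+1$ satisfied $z>n/2^g$. Together with
$g^*\ge k$, this gives $g^*=\Omega(\sqrt{\log n}+\log(n/z))$.

Finally, suppose that $n$ is not given. We run the algorithm with a guess $n'$,
initially the larger of $\sigma$ and a constant. When the text outgrows the guess,
we double it and restart in the same way. The work for one guess is
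$O(n'(1+\log\sigma/F(n')))$, where
$F(n')=\sqrt{\log n'}+\max\{0,\log(n'/z)\}\ge1$. Halving $n'$ lowers $F$ by at most
2. So the bound for the guess $t$ steps before the last is at most $(1+2t)2^{-t}$
times the bound for the last, and these factors have a bounded sum. This completes
the proof of our main result.

\begin{theorem}\label{thm:main}
The rightmost LZ77 parsing of a string of length $n$ over $[0..\sigma-1]$, where
$2\le\sigma\le n$, can be computed online using $O(n\log\sigma)$ bits and expected
time
\[
O\Bigl(n\Bigl(1+\frac{\log\sigma}{\sqrt{\log n}+\log(n/z)}\Bigr)\Bigr),
\]
where $z$ is the number of phrases. The output is always correct, and neither $n$
nor $z$ need be known in advance.
\end{theorem}

\section{Rightmost Parsing and Range Emptiness}
\label{sec:hard}

In \emph{offline range emptiness} we are given $m$ points and $q$ axis-parallel
boxes, and must decide which boxes contain a point. The points are in rank space:
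on each axis their coordinates form a permutation of $[0..m-1]$. In the plane,
$O(m\sqrt{\log m})$ time suffices for $q\le m$~\cite{CP10,BP16}. Even for
$q=m/2^{\sqrt{\log m}}$, we know of no algorithm that takes
$O(m\log^{1/2-\epsilon}m)$ time in the plane or $O(m\log^{1-\epsilon}m)$ time in
three dimensions. We show that much faster rightmost parsing would supply one.

\subsection{Two-sided prefix queries}

We are given pairs $(U_t,V_t)$, for $t=1,\dots,M$, of strings of length at most
$\ell$ over $[0..M-1]$. Pair $t$ \emph{matches} $(A,C)$ if $A$ is a prefix of $U_t$
and $C$ is a prefix of $V_t$. We are also given $N$ queries $(A,C,[a..b])$ with
$|A|,|C|\le\ell$. Each asks whether some pair $t\in[a..b]$ matches $(A,C)$.

For each query, create a \emph{probe} $(A',C',b)$ for every prefix $A'$ of $A$ and
every prefix $C'$ of $C$. Sort the probes and remove duplicates. The \emph{answer}
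to a probe $(A,C,b)$ is the largest $t\le b$ such that pair $t$ matches $(A,C)$, or
$0$ if there is none. These answers decide all the queries.

Let $\circ$ be a new letter, and let the \emph{word} of $(A,C)$ be $\rev A\circ C$.
We build a string that begins with a preamble listing the words of all probes.
Then, for $t=1,\dots,M$, it has the word of $(U_t,V_t)$, followed by the words of
the probes with $b=t$ in order of nondecreasing length. After every word we put a
letter that occurs nowhere else.

These unique letters are literals. The second copy of a probe's word lies between
two of them and also occurs in the preamble, so it is exactly one phrase. Each of
its earlier occurrences lies inside one word and is aligned with it at $\circ$. For
the probe $(A,C,b)$, the rightmost source lies in one of three places.
\begin{enumerate}
\item It lies in the preamble. Then the answer is $0$.
\item It lies in the word of pair $t$. Then the answer is $t$.
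\item It lies in the second copy of the word of a probe $(A',C',b')$. Then $A$ is a
prefix of $A'$ and $C$ is a prefix of $C'$. The ordering by length and the removal
of duplicates force $b'<b$. By construction $(A,C,b')$ is a probe. No pair in
$[b'+1..b]$ matches $(A,C)$, so that probe has the same answer.
\end{enumerate}
Processing the probes in order of $b$ gives the following.

\begin{lemma}\label{lem:prefix}
$N$ two-sided prefix queries on $M$ pairs can be answered using one rightmost
parsing of a string of length $O(M\ell+N\ell^3)$, and
$O(M\ell+N\ell^3\log(2N\ell))$ further time.
\end{lemma}

\subsection{Two and three dimensions}

Suppose that rightmost parsing takes expected time $nf(n)$ for all $\sigma\le n$,
where $f\ge1$ is nondecreasing. Let $q\le m/2^{\sqrt{\log m}}$. We use the fact
that an interval of $\ell$-digit numbers in base $\Delta$ is a union of at most
$2\ell\Delta$ sets, each consisting of all numbers with a given prefix.

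In three dimensions, take $\ell=3\lceil\sqrt{\log m}\,\rceil$ and
$\Delta=2^{\lceil(\log m)/\ell\rceil}=O(2^{\sqrt{\log m}/3})$. Order the points by
their third coordinate. Let $U_t$ and $V_t$ be the first two coordinates of point
$t$, written with $\ell$ digits in base $\Delta$. The boxes become
$N=O(q\ell^2\Delta^2)$ two-sided prefix queries, and $N\ell^3\log m=o(m)$. So the
string of Lemma~\ref{lem:prefix} has length $O(m\sqrt{\log m})$.

In the plane, one of the two strings in each pair is not needed for a coordinate.
Appendix~\ref{app:planar} uses it to let the same letters serve about
$\log^{1/4}m$ independent subproblems. The result is an expected constant number
of strings of length $O(m\log^{1/4}m)$. Together, the two reductions yield the
following.

\begin{theorem}\label{thm:hard}
Suppose that the rightmost parsing of every string of length $n$ with $\sigma\le n$
can be computed, offline and in any amount of space, in expected time $nf(n)$,
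where $f\ge1$ is nondecreasing. Then offline range emptiness with $m$ points and
$q\le m/2^{\sqrt{\log m}}$ queries can be solved in expected time
\[
O\bigl(m\log^{1/4}m\cdot f(m^2)\bigr)\ \text{ in two dimensions,}\qquad
O\bigl(m\log^{1/2}m\cdot f(m^2)\bigr)\ \text{ in three.}
\]
\end{theorem}

\section{Conclusions and Open Problems}
\label{sec:open}

Rightmost parsing can be done online, in compact space, and within the offline time
bound of~\cite{BP16}, whatever the alphabet size. Whether $O(n)$ time suffices for
all strings remains open. Theorem~\ref{thm:hard} rules this out only if range
emptiness stays hard with relatively few queries. It would be better to derive the
same conclusion from the case $q=m$, or from the dictionary matching problem
of~\cite{KK25}. We also do not know whether Theorem~\ref{thm:main} holds
deterministically, or with worst-case time bounds per letter.

\appendix

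\section{The planar reduction}
\label{app:planar}

Let $\lambda=\lceil\log^{1/4}m\rceil$, $D=\lceil m^{1/\lambda}\rceil$ and
$M=D^\lambda$. Then $m\le M\le m(1+m^{-1/\lambda})^\lambda=O(m)$. A \emph{tile} is a
permutation of $[0..D-1]$. A query on a tile asks whether an interval of positions
holds a value from a given interval.

\subsection{Cutting the instance into tiles}

This step is the usual multiary wavelet tree decomposition. Write the
$x$-coordinates with $\lambda$ digits in base $D$. For $0\le i<\lambda$, sort the
points by their first $i$ digits and then by $y$, and let $E_i$ list their
$(i+1)$st digits in that order. Counting sort builds all the $E_i$ in $O(m\lambda)$
time.

An $x$-interval is a union of at most $2\lambda$ sets, each of which fixes the first
$i$ digits, for some $i$, and confines the next digit to an interval. So a rectangle
becomes at most $2\lambda$ questions of the form: does an interval of positions of
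$E_i$ hold a digit from a given interval? The positions are found by binary search.

Cut each $E_i$ into chunks of $D$ positions, padding the last. Two-dimensional
prefix sums, indexed by chunk and digit, take $O(m)$ time to build for each $i$.
They answer the part of a question that covers whole chunks, and at most two
partial chunks remain. Replacing the digits of each chunk by their ranks, with ties
broken arbitrarily, turns it into a tile. In $O(m\lambda)$ time we have thus
obtained at most $\lambda M/D$ tiles, with $O(q\lambda)$ queries in all.

\subsection{Placing many tiles in one sequence}

Take $M$ \emph{items}, named by the $\lambda$-digit strings in base $D$. Each has a
\emph{key} in $[0..D^2-1]$, initially $0$. A \emph{stream} of level $j$ is an
ordering of the $D^j$ items whose names share a given prefix of length $\lambda-j$.
The streams of level $0$ are the single items.

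For $j=1,\dots,\lambda$, we build each stream of level $j$ from its $D$ substreams of
level $j-1$. First, for each substream, we draw an independent uniform offset and
add it to all of its keys, modulo $D^2$. Then, for $e=1,\dots,D^{j-1}$, we append
to the new stream the \emph{batch} consisting of the $e$th item of every substream.

A batch is \emph{good} if its $D$ keys are distinct. To each good batch we assign a
tile that has not yet been placed, if one remains. We order the batch so that its
keys have the same relative order as the values of that tile. Other batches are
ordered arbitrarily. Radix sort handles a batch in $O(D)$ time, so all levels take
$O(m\lambda)$ time.

Each stream is a subsequence of the final stream of level $\lambda$. For the $t$th
item of the final stream, let $U_t$ be its name. Let $V_t$ be its final key, written
with $\ell=4\lambda$ digits in base
\[
\Delta=2^{\lceil2(\log D)/\ell\rceil}=O\bigl(2^{\sqrt{\log m}/2}\bigr).
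\]

Consider a query on a tile placed in some stream. Its positions correspond to
consecutive items of that stream. These are exactly the items $t$, within a certain
interval of the final stream, for which $U_t$ begins with the stream's prefix. Its
values correspond to an interval of keys at the time of placement. Later offsets
shift all keys of the stream equally, so this becomes at most two intervals of
final keys. The query is therefore a disjunction of $O(\ell\Delta)$ two-sided
prefix queries.

In total there are $N=O(q\lambda\ell\Delta)$ such queries, and
$N\ell^3\log m=o(m)$. By Lemma~\ref{lem:prefix}, parsing one string of length
$O(m\lambda)$ answers the queries of all the tiles placed.

It remains to count rounds. Given the lower levels, the fresh offsets make the keys
of a batch independent and uniform. So a batch fails to be good with probability at
most $\binom D2/D^2<1/2$. There are $\lambda M/D$ batches, at least as many as there
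are tiles. By Markov's inequality, with probability at least $1/3$, at least a
quarter of the batches are good. We repeat the construction until all tiles have
been placed, which takes $O(1)$ rounds in expectation. The total expected time is
$O(m\lambda f(m^2))$, as claimed in Theorem~\ref{thm:hard}.

\end{document}
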